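\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Cf}{\mathscr{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\crit}{\operatorname{Crit}}
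\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\ret}{\operatorname{ret}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Pol}{\operatorname{Pol}}

\title{On the tameness of Morse flow categories in generic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, outside a closed set of infinite codimension, the compactified moduli spaces of gradient flow lines of a smooth Morse function are finite polyhedra with locally finitely many homeomorphism types. The same is true in the presence of a compact group of symmetries. Consequently the classifying space of the flow category recovers the manifold, as claimed by Cohen--Jones--Segal, for \emph{every} member of a generic family with any finite number of parameters. It does so equivariantly, even when no invariant metric is Morse--Smale. Thus the tameness hypothesis of Calle--Liu can be achieved by a small perturbation in two settings where transversality cannot.
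\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $f$ be a Morse function on a smooth, closed manifold $M$, and let $g$ be a Riemannian metric. The broken gradient flow lines from a critical point $p$ to a critical point $q$ form a compact space $\Mb(p,q)$, and Cohen--Jones--Segal \cite{CJS} assembled these spaces into the \emph{flow category} $\Cf_f$. For a Morse--Smale pair $(f,g)$, the moduli spaces are manifolds with corners \cite{Qin,Weh} and the classifying space $B\Cf_f$ is homeomorphic to $M$ \cite{CIN}. See \cite{Fou} for a recent refinement in terms of exit paths.

Cohen--Jones--Segal also claimed that $B\Cf_f\simeq M$ without any transversality. Calle--Liu \cite{CL} proved this when the pair is \emph{tame}, meaning that every $\Mb(p,q)$ is locally contractible, and disproved it in general. They also showed that any compact subset of $\RR$ occurs as a space of flow lines.

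This leaves the question of when tameness holds. For a single pair with no constraints, Smale's density theorem \cite{Sm} gives more than tameness. The question matters where that theorem is unavailable, and two such settings are singled out in \cite{CL}. In a family, non-transverse flow lines cannot be avoided, and they become more degenerate as the number of parameters grows. Under a group action, there may be no invariant Morse--Smale metric at all (Example~\ref{ex:torus}).

Our first main theorem treats both settings at once. We say that $(f,g)$ is of \emph{finite type} if it has a $C^\infty$ neighborhood in which all the compactified moduli spaces are homeomorphic to finite polyhedra taken from one finite list; see Definition~\ref{def:ft}. This condition is open, and it implies tameness.

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro:main}
Let a compact Lie group $G$, possibly trivial, act on a closed manifold $M$. Let $(f_b,g_b)_{b\in B}$ be a smooth family of invariant Morse functions and invariant metrics, where $B$ is a compact manifold of any dimension. Then there is a finite-dimensional space $\T$ of smooth invariant symmetric $2$-tensors such that, for almost every sufficiently small $\tau\in\T$, the pair $(f_b,g_b+\tau)$ is of finite type for every $b\in B$.
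\end{theorem}

In other words, the pairs that are not of finite type form a closed set of infinite codimension. The counterexample of \cite{CL} shows that this set can be non-empty. Our second main theorem is the resulting form of the Cohen--Jones--Segal claim.

\begin{theorem}[Corollary~\ref{cor:CJS}]\label{intro:CJS}
For an open and dense set of families as in Theorem~\ref{intro:main}, the following hold.
\begin{enumerate}
\item[(i)] All the compactified moduli spaces in the family are finite polyhedra, and only finitely many homeomorphism types occur. In particular, the number of isolated flow lines is bounded independently of $b$.
\item[(ii)] For every $b\in B$ there is a homotopy equivalence $B\Cf_{f_b}\simeq M$, and these two $G$-spaces are weakly $G$-equivalent.
\end{enumerate}
\end{theorem}

For one and two parameters, Palis--Takens \cite{PT} and Dias Carneiro--Palis \cite{CP} proved that generic families of gradients are structurally stable. Stability fails when there are many parameters \cite{Ta}, so a general theorem cannot come from a finite classification of the flows. Equivariant general position \cite{Bi,Fi} stratifies the intersections of stable and unstable manifolds, but does not describe how they accumulate at broken flow lines. Nicolaescu \cite{Ni} constructed gradient flows that are definable in an o-minimal structure, using analytic data that can be linearized at the critical points; see also \cite{KRS} for planar saddles. Those hypotheses are not open in the smooth topology. To our knowledge, Theorem~\ref{intro:main} is new both when $G$ is trivial and when $B$ is a point.

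The closest analogue of Theorem~\ref{intro:CJS}(i) is the Hilbert--Arnold problem on limit cycles in generic smooth families of planar vector fields. It was solved for elementary singular points in \cite{IY95,Ka}, and the general case is treated in the recent preprint \cite{HA}. Here we work in all dimensions, allow all resonances, and control solution sets of positive dimension up to homeomorphism.

The proof has two parts. First, we show that the passage of the flow through a critical level becomes definable after a finitely smooth change of coordinates, uniformly in the pair $(f,g)$. This is in the spirit of finitely smooth normal forms \cite{IY91}, and the coordinate change is a variant of the wave operator in Nelson's proof of Sternberg's theorem \cite{Ne}. A moduli space is then cut out of a definable set by several unrelated differentiable maps, one for each gap between critical values.

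Second, we prove a finiteness theorem for such equations (Theorem~\ref{thm:transfer}). Their singularities are not isolated, because one degenerate flow line belongs to a whole family of broken ones, and no {\L}ojasiewicz inequality is available. We repeatedly divide the unknown maps at points where transversality fails, and we show that each division costs one codimension. The aim of working modulo infinite codimension comes from singularity theory, as in \cite{Va}. The use of Newton interpolation to let the points collide comes from \cite{GY}.

\subsection{Outline}
Section~\ref{sec:prelim} recalls the moduli spaces and describes them in terms of level sets. Section~\ref{sec:transfer} proves the finiteness theorem for equations on definable sets, and Section~\ref{sec:model} constructs the definable model near a critical level. These two sections are independent. They are combined in Section~\ref{sec:main}. Appendix~\ref{app:omin} collects the facts we use about definable sets, and Appendix~\ref{app:equiv} treats equivariant maps.

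\section{Preliminaries on Morse theory}\label{sec:prelim}

Throughout, $M$ is a smooth, closed manifold with a smooth action of a compact Lie group $G$. We may assume that $M$ is an invariant real analytic submanifold of the open unit ball of an orthogonal representation $V$ \cite{MS}. The word \emph{definable} refers to the o-minimal structure $\RR_{\mathrm{an},\exp}$. We write $\ret_L$ for the nearest-point retraction onto a submanifold $L\subseteq V$.

\subsection{Morse pairs and their moduli spaces}
A \emph{Morse pair} $\xi=(f,g)$ consists of an invariant smooth function with non-degenerate critical points and an invariant smooth metric. The Morse pairs form an open subset of a Fr\'echet space. Put $X_\xi=-\nabla_gf$. For $p,q\in\crit(f)$, let $\Mb_\xi(p,q)$ be the space of broken flow lines of $X_\xi$ from $p$ to $q$, topologized by the Hausdorff distance between their images. It is compact \cite[\S2.2]{CL}.

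There are subgroups $H_1,\dots,H_n$ such that every fixed set $M^H$ is a translate of some $M^{H_j}$. Indeed, $V^H$ is the fixed space of the isotropy group of a tuple that spans it, and $V^{\oplus\dim V}$ has finitely many orbit types. We fix such a list.

\begin{definition}
A \emph{marked space} is a space with a finite list of closed subsets. Homeomorphisms of marked spaces must respect the lists. A \emph{marked polyhedron} is a marked space homeomorphic to a finite simplicial complex with a list of subcomplexes. We mark $\Mb_\xi(p,q)$ by the sets of flow lines broken at $p'$, for each $p'\in\crit(f)$, and by the sets of flow lines contained in $M^{H_j}$.
\end{definition}

\begin{definition}\label{def:ft}
A Morse pair is of \emph{finite type} if it has a neighborhood in which all the spaces $\Mb_\xi(p,q)$ are marked polyhedra, of finitely many homeomorphism types. Here the critical points of nearby functions are identified by continuation.
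\end{definition}

\begin{example}\label{ex:torus}
Consider the height function on an upright torus of revolution, and let $G=\mathbb Z/2$ act by the reflection that fixes the inner and outer equators. The inner equator contains both saddles and is a union of flow lines for every invariant metric. Hence no invariant metric is Morse--Smale.
\end{example}

\subsection{Cutting along level sets}\label{sec:levels}
Fix a Morse pair $\xi_0=(f_0,g_0)$ and let $\xi$ range over a small neighborhood of it. We say that a map on a compact manifold \emph{is $C^s$ in $\xi$} if it is jointly $C^s$ in the point and the parameters along every smooth finite-dimensional family of pairs. It then depends continuously on $\xi$ in the $C^s$ norm. This is because every convergent sequence in a Fr\'echet space has a subsequence that lies, together with its limit, on a smooth curve \cite[2.8]{KM}.

By the Morse lemma with parameters, there are equivariant diffeomorphisms $\iota_f$, smooth in $f$, such that $\iota_{f_0}=\id$ and $f\circ\iota_f-f_0$ is locally constant on a fixed neighborhood of $\crit(f_0)$. Pulling back by $\iota_f$ does not change the marked moduli spaces, so we always replace $(f,g)$ by $(f\circ\iota_f,\iota_f^*g)$. The zeros of $X_\xi$ are then independent of $\xi$, and $X_\xi=-\nabla_gf_0$ near them.

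By approximation, interpolation and averaging, we may choose an invariant polynomial $F$ whose restriction to $M$ is $C^2$-close to $f_0$ and has the same $2$-jets at $\crit(f_0)$. Then $dF(X_\xi)<0$ off $\crit(f_0)$ for all $\xi$ near $\xi_0$.

Let $p,q$ be critical points with $F(p)>F(q)$; otherwise $\Mb_\xi(p,q)$ is empty or a point. Let $F(p)=v_0>v_1>\dots>v_\ell=F(q)$ be the critical values in this range. For small $\rho>0$, put
\[
K_i=M\cap F^{-1}(v_i),\qquad L_i^\pm=M\cap F^{-1}(v_i\pm\rho^2).
\]
These sets are definable. Following the flow, for infinite time if necessary, gives continuous maps $\pi_i^\pm\colon L_i^\pm\to K_i$ and diffeomorphisms $\theta_i\colon L_{i-1}^-\to L_i^+$. The map $\pi_i^\pm$ collapses a sphere to each critical point in its image and is a diffeomorphism elsewhere.

\begin{lemma}\label{lem:levels}
The space $\Mb_\xi(p,q)$ is homeomorphic to the set of $(x_1,\dots,x_\ell)\in L_0^-\times\dots\times L_{\ell-1}^-$ such that
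\[
\pi_0^-(x_1)=p,\qquad \pi_i^+\theta_i(x_i)=\pi_i^-(x_{i+1})\quad(0<i<\ell),\qquad \pi_\ell^+\theta_\ell(x_\ell)=q.
\]
For $0<i<\ell$, a flow line is broken at $p'\in K_i$ if and only if $\pi_i^-(x_{i+1})=p'$. It lies in $M^H$ if and only if every $x_i$ does.
\end{lemma}

\begin{proof}
As in \cite[\S2.2]{CL}, send a broken flow line to the points at which it crosses the levels $L_i^-$. This is a continuous bijection from a compact space onto the set described, and hence a homeomorphism. The remaining claims are immediate.
\end{proof}

\section{A finiteness theorem for equations on definable sets}\label{sec:transfer}

Let $Q=[-1,1]^d$. A \emph{pattern} is a list $I_1,\dots,I_e$ of subsets of $\{1,\dots,d\}$. Given a pattern, let $\F^r$ be the Banach space of $C^r$ maps $\varphi\colon Q\to\RR^e$ such that $\varphi_\nu$ depends only on the variables $x_j$ with $j\in I_\nu$.

Let $C\subseteq\RR^l$ be definable, and let $(\Gamma_c)_{c\in C}$ be a definable family of marked closed subsets of $Q\times\RR^e$; the markings are also required to be definable. We study the compact marked spaces
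\[
Z(c,\varphi)=\{x\in Q\mid (x,\varphi(x))\in\Gamma_c\}.
\]
We say that $(c,\varphi)\in C\times\F^r$ is of \emph{finite type} if it has a neighborhood in which these spaces are marked polyhedra of finitely many homeomorphism types. In this section we prove the following result.

\begin{theorem}\label{thm:transfer}
Let $k\geq1$ and $r=2k+3$, and let $\Pol\subseteq\F^r$ be the space of polynomial maps of degree less than $2k$. There exist
\begin{itemize}
\item a finite-dimensional vector space $\JJ$ and bounded linear maps $\Lambda_a\colon\F^r\to\JJ$, of class $C^1$ in $a\in Q^k$, with $\Lambda_a(\Pol)=\JJ$ for every $a$, and
\item a definable set $\Xi\subseteq\RR^l\times Q^k\times\JJ$ with $\dim\Xi\leq\dim C+\dim\JJ-k$,
\end{itemize}
such that $(c,\varphi)$ is of finite type whenever $(c,a,\Lambda_a\varphi)\notin\Xi$ for all $a\in Q^k$.
\end{theorem}

It is important that $r$ does not depend on $\Gamma$, since in our application $\Gamma$ is chosen after $r$.

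\subsection{Division and transversality}
Let $J\subseteq\F^r$ be the space of affine maps. Write $T_a\varphi\in J$ for the first-order Taylor polynomial of $\varphi$ at $a$, and put
\[
j\varphi=\{(a,T_a\varphi)\mid a\in Q\}\subseteq Q\times J.
\]

\begin{construction}[Division at a point]\label{con:div}
For a function $\chi$ on $Q$ and $a\in Q$, we have $\chi(x)=\chi(a)+\sum_j(x_j-a_j)\chi_j(x)$, where
\[
\chi_j(x)=\int_0^1\partial_j\chi\big(x_1,\dots,x_{j-1},a_j+t(x_j-a_j),a_{j+1},\dots,a_d\big)\,dt.
\]
Applying this twice to each component of $\varphi\in\F^r$ gives
\[
\varphi_\nu(x)=T_a\varphi_\nu(x)+\sum_{i\leq j\text{ in }I_\nu}(x_i-a_i)(x_j-a_j)\,\varphi_{\nu ij}(x),
\]
where $\varphi_{\nu ij}$ is $C^{r-2}$ and depends only on the variables indexed by $I_\nu\cap\{1,\dots,i\}$. These sets form the \emph{derived pattern}, whose spaces we indicate by a prime. We write the identity as
\begin{equation}\label{eq:div}
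\varphi(x)=T_a\varphi(x)+\mu(x-a)\,\Delta_a\varphi(x),\qquad \Delta_a\varphi=(\varphi_{\nu ij})\in\F'^{\,r-2},
\end{equation}
where $\mu$ is a fixed matrix whose non-zero entries are quadratic monomials. The map $(a,\varphi)\mapsto\Delta_a\varphi$ is continuous. Any affine map and any polynomial map of the derived pattern occur as $(T_a\varphi,\Delta_a\varphi)$ for a unique polynomial $\varphi$, given by \eqref{eq:div}. To see this, sort the monomials in $x-a$ by their two largest indices, counted with multiplicity.

For $a=(a_1,\dots,a_k)\in Q^k$, define
\[
\Lambda_a\varphi=\big(T_{a_1}\varphi,\ T_{a_2}\Delta_{a_1}\varphi,\ \dots,\ T_{a_k}\Delta_{a_{k-1}}\cdots\Delta_{a_1}\varphi\big)\in\JJ:=J\times J'\times\dots\times J^{(k-1)}.
\]
Only derivatives of $\varphi$ of order less than $2k$ occur here, so $\Lambda_a$ is $C^1$ in $a$ as an operator on $\F^{2k+3}$. By the previous paragraph $\Lambda_a(\Pol)=\JJ$, even when some of the points $a_i$ coincide.
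\end{construction}

The next lemma shows that a failure of transversality costs one codimension, although it may occur along a set of positive dimension.

\begin{lemma}\label{lem:wall}
Let $S\subseteq Q\times\RR^e$ be a definable $C^3$ submanifold of $\RR^{d+e}$. There is a definable set $\Sigma(S)\subseteq Q\times J$ of dimension less than $\dim J$ such that the graph of $\varphi\in\F^1$ is transverse to $S$ whenever $j\varphi\cap\Sigma(S)=\varnothing$. If $S$ varies in a definable family, then so does $\Sigma(S)$.
\end{lemma}

\begin{proof}
Write points of $\RR^d\times\RR^e$ as $(x,z)$ and covectors as $(\alpha,\beta)$. For a non-empty set $A\subseteq\{1,\dots,e\}$, put $I_A=\bigcup_{\nu\in A}I_\nu$ and $n=|I_A|+|A|$. Let $N$ be the part of the conormal bundle of $S$ on which $\beta$ has support exactly $A$ and $\alpha_j=0$ for $j\notin I_A$. Let $N'\subseteq T^*\RR^n$ be its image under the projection that keeps only the coordinates indexed by $I_A$ and $A$.

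The Liouville form $\alpha\,dx+\beta\,dz$ vanishes on the conormal bundle, and along $N$ it is pulled back from $T^*\RR^n$. By definable choice, $N'$ is a finite union of $C^2$ cells, each of which has a $C^1$ section into $N$. The Liouville form therefore vanishes on these cells, so they are isotropic and $\dim N'\leq n$. Since $N'$ is invariant under scaling, its part with $|\beta|=1$ has dimension at most $n-1$.

Let $\Sigma^A$ be the set of $(a,v)\in Q\times J$ such that $a_j=0$ for $j\notin I_A$ and, for some $(x,z,\alpha,\beta)\in N'$ with $|\beta|=1$,
\[
a_j=x_j\ \ (j\in I_A),\qquad v_\nu(a)=z_\nu\ \ (\nu\in A),\qquad \alpha_j+\sum_{\nu\in A}\beta_\nu\,\partial_jv_\nu=0\ \ (j\in I_A).
\]
A point of $N'$ determines $a$. It imposes $n$ independent affine conditions on $v$, because every $j\in I_A$ belongs to some $I_\nu$ with $\beta_\nu\neq0$. Hence $\dim\Sigma^A\leq(n-1)+(\dim J-n)$. Put $\Sigma(S)=\bigcup_A\Sigma^A$.

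Suppose that the graph of $\varphi$ is not transverse to $S$ at $(x,\varphi(x))$. Then some non-zero conormal vector satisfies $\alpha+\sum_\nu\beta_\nu\,d\varphi_\nu(x)=0$, and so $\beta\neq0$. Let $A$ be the support of $\beta$, and obtain $a$ from $x$ by setting the coordinates outside $I_A$ equal to zero. For $\nu\in A$ we have $T_a\varphi_\nu=T_x\varphi_\nu$, and therefore $(a,T_a\varphi)\in\Sigma^A$.
\end{proof}

\subsection{Some auxiliary systems}
We will deform a map until transversality is about to fail, and then stop just short of that point. To record this, we allow additional infinitesimal parameters.

\begin{definition}
A \emph{system of depth $m$} consists of a pattern, a definable set $C$, and a definable family of marked closed sets $\Gamma_{c,\eps}\subseteq Q\times\RR^e$ indexed by $(c,\eps)\in C\times(0,1)^m$. It determines marked spaces $Z(c,\eps,\varphi)$ as before. A property of $\eps$ holds \emph{eventually} if, for all sufficiently small $\eps_m$, it holds eventually in $(\eps_1,\dots,\eps_{m-1})$. For $m=0$ this just means that it holds.
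\end{definition}

If finitely many properties hold eventually, then so does their conjunction, and in particular they hold for a common $\eps$.

\begin{construction}[The walls]
By \ref{A:whitney}, the sets $\Gamma_{c,\eps}$ have a definable family of $C^3$ Whitney stratifications compatible with the markings. Let $\Sigma_{c,\eps}$ be the closure of the union of the sets $\Sigma(S)$ over the strata $S$. Take the limit of \ref{A:limit} as $\eps_1\to0$, then as $\eps_2\to0$, and so on. The result is a definable family of closed sets $\Sigma_c\subseteq Q\times J$ with
\begin{equation}\label{eq:walldim}
\dim\Sigma_c\leq\dim J-1.
\end{equation}
\end{construction}

\begin{lemma}\label{lem:isotopy}
Let $(\varphi_t)_{0\leq t\leq1}$ be a piecewise affine path in $\F^3$ such that $j\varphi_t\cap\Sigma_c=\varnothing$ for all $t$. Then eventually $Z(c,\eps,\varphi_0)\cong Z(c,\eps,\varphi_1)$.
\end{lemma}

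\begin{proof}
We may assume that the path is affine. The set $\bigcup_tj\varphi_t$ is compact, so it is eventually disjoint from $\Sigma_{c,\eps}$. Fix such an $\eps$. As $\Sigma_{c,\eps}$ is closed, the disjointness persists for $t$ in an open interval containing $[0,1]$. By Lemma~\ref{lem:wall}, the graph of each $\varphi_t$ is transverse to every stratum of $\Gamma_{c,\eps}$. Extend the maps to a neighborhood of $Q$. The closed set $\{(t,x)\mid(x,\varphi_t(x))\in\Gamma_{c,\eps}\}$ then inherits a Whitney stratification, and its projection to $t$ is proper and submersive on the strata. The claim follows from the first isotopy lemma \ref{A:isotopy}.
\end{proof}

\begin{construction}[The derived system]
Fix a basis of $J$, and let $\mathcal D\subseteq J$ consist of $0$, the basis vectors and their negatives. The \emph{derived system} has depth $m+1$, the derived pattern, and the parameter set
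\[
C'=\{c'=(c,a,v,u)\mid c\in C,\ (a,v)\in\Sigma_c,\ u\in\mathcal D\}.
\]
For $\eps'=(\eps,\eps_{m+1})$, we put
\[
\Gamma'_{c',\eps'}=\big\{(x,z')\ \big|\ \big(x,\ v(x)-\eps_{m+1}u(x)+\mu(x-a)z'\big)\in\Gamma_{c,\eps}\big\},
\]
and we pull back the markings in the same way. By \eqref{eq:walldim},
\begin{equation}\label{eq:dimC}
\dim C'\leq\dim C+\dim J-1.
\end{equation}
By \eqref{eq:div}, if $v=T_a\varphi$, then
\begin{equation}\label{eq:same}
Z'(c',\eps',\Delta_a\varphi)=Z(c,\eps,\varphi-\eps_{m+1}u).
\end{equation}
\end{construction}

\subsection{Proof of Theorem~\ref{thm:transfer}}
Call a sequence $(c_n,\varphi_n)$ \emph{wild} for a system if there are marked spaces $Y_n$ with the following two properties. For each $n$, eventually $Z(c_n,\eps,\varphi_n)\cong Y_n$. Each marked polyhedron is homeomorphic to only finitely many of the $Y_n$.

\begin{lemma}\label{lem:wild}
Let $(c_n,\varphi_n)$ be wild, with $\varphi_n\to\varphi$ in $\F^r$ and $r\geq5$. After passing to a subsequence, there is a wild sequence $((c_n,a_n,v_n,u_n),\varphi_n')$ for the derived system and a point $a\in Q$ such that
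\[
a_n\to a,\qquad v_n\to T_a\varphi,\qquad \varphi_n'\to\Delta_a\varphi\ \text{ in }\F'^{\,r-2}.
\]
\end{lemma}

\begin{proof}
Give $J$ the maximum norm of the chosen basis. Let $J_0\subseteq J$ be a closed ball whose interior contains $T_x\varphi+w$ for all $x\in Q$ and $|w|\leq1$. Passing to a subsequence, we may assume that the sets $\Sigma_{c_n}\cap(Q\times J_0)$ have a Hausdorff limit $\Sigma_\infty$, possibly empty. By \ref{A:limit}, it is definable and $\dim\Sigma_\infty<\dim J$.

Let $0<\delta<1$. The image of $\Sigma_\infty$ under the $C^1$ map $(x,v)\mapsto v-T_x\varphi$ has measure zero in $J$. So there is a $w\in J$ with $|w|<\delta$ and $j(\varphi+w)\cap\Sigma_\infty=\varnothing$. By compactness, there is a $C^1$ ball $\mathcal N$ around $\varphi+w$ such that, for all large $n$, we have $j\chi\cap\Sigma_{c_n}=\varnothing$ for every $\chi\in\mathcal N$. Choose a polynomial map $P\in\mathcal N$.

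Join $\varphi_n$ to $\varphi_n+w$ by a staircase that changes one coordinate of $J$ at a time, and then join $\varphi_n+w$ to $P$ by a segment. For large $n$, this segment lies in $\mathcal N$. If the jets along the whole path miss $\Sigma_{c_n}$, then Lemma~\ref{lem:isotopy} gives $Y_n\cong Z(c_n,\eps,P)$ for some $\eps$. The spaces $Z(c,\eps,P)$ form a single definable family, so by \ref{A:hardt} they are marked polyhedra of finitely many types. By wildness, this can happen for only finitely many $n$.

Hence, for all large $n$, there is a first point $\varphi_n^*=\varphi_n+w_n$ on the staircase whose jets meet the closed set $\Sigma_{c_n}$. Say $(a_n,v_n)\in\Sigma_{c_n}$, where $v_n=T_{a_n}\varphi_n^*$. Note that $|w_n|<\delta$. Let $u_n\in\mathcal D$ be the direction in which the staircase arrives at $\varphi_n^*$, or $u_n=0$ if $\varphi_n^*=\varphi_n$. If $u_n\neq0$ and $\eps_{m+1}$ is small, then $\varphi_n^*-\eps_{m+1}u_n$ is an earlier point of the staircase, and Lemma~\ref{lem:isotopy} applies to the path up to it. So in both cases, for all small $\eps_{m+1}$, eventually in $\eps$,
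\[
Z(c_n,\eps,\varphi_n^*-\eps_{m+1}u_n)\cong Y_n.
\]

Now let $\delta\to0$ and take a diagonal subsequence, so that $w_n\to0$ and $a_n\to a$. Put $\varphi_n'=\Delta_{a_n}\varphi_n^*$. The new sequence is wild by \eqref{eq:same}, and the limits are as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Regard $(\Gamma_c)$ as a system of depth $0$ and derive it $k$ times. The final parameter set consists of tuples $(c,a_1,v_1,u_1,\dots,a_k,v_k,u_k)$. Let $\Xi$ be the closure of its image in $\RR^l\times Q^k\times\JJ$ under the map that forgets the $u_i$. By \eqref{eq:dimC}, we have $\dim\Xi\leq\dim C+\dim\JJ-k$.

Suppose that $(c,\varphi)$ is not of finite type. Then we can choose $(c_n,\varphi_n)\to(c,\varphi)$ inductively so that $Z(c_n,\varphi_n)$ either is not a marked polyhedron or is not homeomorphic to any earlier term. This sequence is wild. Applying Lemma~\ref{lem:wild} $k$ times gives a sequence in $\Xi$ that converges to $(c,a,\Lambda_a\varphi)$ for some $a\in Q^k$. Hence this point lies in $\Xi$.
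\end{proof}

\section{A definable model near a critical level}\label{sec:model}

We return to the setting of Section~\ref{sec:levels}. For an integer $D$, let $c(\xi)$ be the collection of $D$-jets of the metric at the critical points. It lies in the vector space $\RR^l$ of such jets of invariant symmetric $2$-tensors, and it determines the $D$-jets of $X_\xi$. The goal of this section is the following result.

\begin{proposition}\label{prop:model}
Let $s\geq2$. For all sufficiently large $D$, and then all sufficiently small $\rho$, there are a neighborhood $\U$ of $\xi_0$ and an open box $C\subseteq\RR^l$ containing $c(\U)$ with the following property. Let $\pi_\xi\colon L\to K$ be one of the maps $\pi_i^\pm\colon L_i^\pm\to K_i$. Then there are a definable family of continuous maps $\varpi_c\colon L\to K$, for $c\in C$, and equivariant $C^s$ diffeomorphisms $h_\xi$ of $L$, for $\xi\in\U$, such that
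\[
\pi_\xi\circ h_\xi=\varpi_{c(\xi)}.
\]
Moreover, $h_\xi$ is $C^s$ in $\xi$, and it depends only on $\pi_\xi$ and $c(\xi)$.
\end{proposition}

Reversing the flow if necessary, we assume that $L=L_i^+$. There are no points of $L$ near a local maximum in $K$. On the sphere of $L$ around a local minimum $p\in K$, we take $\varpi_c\equiv p$ and $h_\xi=\id$. It remains to consider a saddle $p\in K$. All the constructions at $p$ commute with its stabilizer, and we transport them to the other points of its orbit.

\subsection{Approximate flow lines}
Orthogonal projection to $T_pM$ is an analytic chart at $p$. Diagonalize $g_0(p)$ and the Hessian simultaneously. This gives linear coordinates $w=(x,y)$ in which
\[
F=F(p)+|x|^2-|y|^2+O(|w|^3)
\]
and the linear part $S$ of $X_{\xi_0}$ is diagonal. For some $0<\lambda\leq\lambda'$, its eigenvalues lie in $[-\lambda',-\lambda]$ on the $x$-space and in $[\lambda,\lambda']$ on the $y$-space. Put $\gamma=\lambda/10$.

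We use the Poincar\'e--Dulac normal form with parameters. For $c$ near $c_0=c(\xi_0)$, there are a polynomial coordinate change $H_c$ and a polynomial vector field $N_c$, both analytic in $c$ and of degree at most $D$, such that
\[
(H_c)_*X_\xi=S+N_c+O(|w|^{D+1}),\qquad [S,N_c]=0,
\]
where $c=c(\xi)$. Both vanish at the origin, and their linear parts at $c_0$ are $\id$ and $0$, respectively. Indeed, $\operatorname{ad}_S$ is semisimple in each degree. The implicit function theorem conjugates the linear part to a matrix $A$ near $S$ that commutes with $S$. Then $\operatorname{ad}_A$ is invertible on the image of $\operatorname{ad}_S$, so the terms in that image can be removed degree by degree. Choosing the generators of the coordinate changes in that image makes them unique, and hence equivariant.

We now work in the rescaled coordinates $u=\rho^{-1}H_c(w)$, whose components we again call $(x,y)$, on the ball $|u|\leq20$. Write
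\[
X_\xi(u)=Su+N_c(u)+R_\xi(u),\qquad \bar F=\rho^{-2}\big(F-F(p)\big).
\]
Then $L=\{\bar F=1\}$ and $K=\{\bar F=0\}$, and the $D$-jet of $R_\xi$ at $0$ vanishes. Let $\eta>0$ be small, depending on $D$. By choosing $\rho$, and then $C$ and $\U$, we may assume that the following are at most $\eta$: the coefficients of $N_c$, the $C^{D+1}$ norm of $R_\xi$, and the $C^2$ norm of $\bar F-|x|^2+|y|^2$. Implied constants may depend on $D$. They are independent of $\eta$ and $\xi$, except in estimates that involve derivatives with respect to parameters, where they are only locally uniform.

\begin{construction}
Let $\Psi^t$ be the Taylor polynomial of degree $D$, at the origin, of the time-$t$ flow of $N_c$. Put
\[
v=e^{tS}u,\qquad \Phi^t(u)=\Psi^t(v),\qquad \E=\partial_t\Phi^t(u)-X_\xi(\Phi^t(u)).
\]
We regard $t\mapsto\Phi^t(u)$ as an approximate flow line with defect $\E$.
\end{construction}

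The field $N_c$ induces an operator $\hat N$ on polynomials modulo terms of degree greater than $D$, and $\Psi^t$ is obtained by applying $\exp(t\hat N)$ to the coordinate functions. The linear part of a gradient has real spectrum. Hence so does the linear part $N_1$ of $N_c$, which commutes with $S$, and so does $\hat N$. By \ref{A:exp}, $\Phi^t(u)$ is definable in $(c,t,u)$.

Since $\|\hat N\|=O(\eta)$, we have $\|e^{\pm tN_1}\|\leq e^{\gamma t}$ for $t\geq0$. For the same reason, the coefficients of $\Psi^t$ and their derivatives in $(t,c)$ are $O(e^{\gamma t})$, and the nonlinear coefficients are $O(\eta e^{\gamma t})$. Define
\[
U=\{|u|<3,\ \bar F(u)>\tfrac12\},\qquad \Omega=\{(t,u)\mid t\geq0,\ u\in U,\ |e^{tS}u|\leq10e^{-5\gamma t}\}.
\]
The function $|e^{t(S+5\gamma)}u|^2$ is convex in $t$. So for fixed $u\in U$, the times with $(t,u)\in\Omega$ form an interval $[0,t_1]$ if $y\neq0$, and form $[0,\infty)$ if $y=0$.

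\begin{lemma}\label{lem:approx}
On $\Omega$, the following estimates hold:
\begin{gather}
\tfrac14e^{-(\lambda'+\gamma)t}\leq|\Phi^t(u)|\leq11e^{-4\gamma t},\qquad \partial_t\bar F(\Phi^t(u))\leq-\lambda|\Phi^t(u)|^2,\label{eq:size}\\
\E=O\big(\eta\,(e^{\gamma t}|v|)^{D+1}\big).\label{eq:defect}
\end{gather}
If $y\neq0$, there is a unique $T(u)\in(0,t_1)$ with $\Phi^{T(u)}(u)\in K$. It is smooth in $(c,u)$, and it tends to infinity as $u$ approaches a point of $U$ with $y=0$.
\end{lemma}

\begin{proof}
Put $\hat v=e^{tN_1}v$. On $\Omega$ we have
\[
\Phi^t(u)=\hat v+O(\eta e^{\gamma t}|v|^2)=\hat v+O(\eta|\hat v|).
\]
As $|u|\geq\frac12$ on $U$, this gives the bounds on $|\Phi^t(u)|$. Since $\Psi^t$ commutes with the flow of $S$,
\begin{equation}\label{eq:E}
\E=\big(\partial_t\Psi^t-N_c\circ\Psi^t\big)(v)-R_\xi(\Psi^t(v)).
\end{equation}
The first term consists of the monomials of $-N_c\circ\Psi^t$ of degree greater than $D$, which proves \eqref{eq:defect}. In particular $\E=O(\eta|\Phi^t(u)|)$. The derivative of $|x|^2-|y|^2$ along $S$ is at most $-2\lambda|u|^2$, and the rest of \eqref{eq:size} follows.

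Suppose that $y\neq0$. At time $t_1$, the $x$-component of $v$ has norm at most $3e^{-10\gamma t_1}$, so its $y$-component has norm at least $9e^{-5\gamma t_1}$. The map $e^{tN_1}$ preserves this splitting. Hence the $y$-component of $\hat v$ is at least three times as long as its $x$-component, and $\bar F(\Phi^{t_1}(u))<0$. Together with \eqref{eq:size}, this gives $T(u)$ and its smoothness. If $y=0$, then $\hat v$ lies in the $x$-space and $\bar F(\Phi^t(u))>0$ for all $t$. This proves the last claim.
\end{proof}

Define $\varpi_c^{\mathrm{loc}}(u)=\Phi^{T(u)}(u)$ if $y\neq0$, and $\varpi_c^{\mathrm{loc}}(u)=p$ if $y=0$. This is a definable family of maps to $K$, and they are continuous by \eqref{eq:size}.

\subsection{Comparison with the true flow}

\begin{lemma}\label{lem:wave}
If $D$ is large enough in terms of $s$, $\lambda$ and $\lambda'$, there is a map $h_\xi^{\mathrm{loc}}\colon L\cap U\to L$ such that $\pi_\xi\circ h_\xi^{\mathrm{loc}}=\varpi_{c(\xi)}^{\mathrm{loc}}$. It is $C^s$ in $\xi$, and in the coordinates $u$ it is within $O(\eta)$ of the inclusion in the $C^1$ norm.
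\end{lemma}

\begin{proof}
Cut off $N_c+R_\xi$ between the radii $15$ and $20$. This extends $X_\xi$ to a vector field on the whole coordinate space with Lipschitz constant at most $\lambda'+1$. Let $\phi^t$ be its flow. On $\Omega$, put $W(t,u)=\phi^{-t}(\Phi^t(u))$, so that
\[
W(0,u)=u,\qquad \partial_tW=D\phi^{-t}(\Phi^t(u))\,\E.
\]

Fix a smooth finite-dimensional family of pairs. In the following estimates, derivatives are taken in the time, the point and the parameters. There is a number $\kappa$, depending on $s,\lambda,\lambda'$ but \emph{not on $D$}, such that:
\begin{itemize}
\item The derivatives of $\phi^{-t}$ on $|u|\leq20$ and of $\Phi^t$ on $\Omega$, up to order $s+1$, are $O(e^{\kappa t})$. For $\phi^{-t}$, apply Gronwall's inequality to the variational equations.
\item The derivatives of $T$ up to order $s$ are $O(e^{\kappa T})$. This follows by implicit differentiation, using \eqref{eq:size} to bound the denominators.
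\item The derivatives of $\E$ up to order $s$ are $O(e^{(\kappa-4\gamma D)t})$. Indeed, $e^{\gamma t}|v|\leq10e^{-4\gamma t}$, and each derivative of \eqref{eq:E} lowers its order of vanishing in $v$ by at most one, at the cost of a factor $O(e^{(\lambda'+\gamma)t})$.
\end{itemize}
Choose $D>s$ with $4\gamma D\geq(2s+2)\kappa+1$. Then
\begin{equation}\label{eq:decay}
\partial^\alpha\partial_tW=O\big(e^{-(s\kappa+1)t}\big)\quad\text{on }\Omega,\qquad|\alpha|\leq s.
\end{equation}
For $\partial_tW$ and $\partial_u\partial_tW$, the implied constant is $O(\eta)$.

For $y\neq0$, define $\hat h(u)=W(T(u),u)$. Let $\partial^\alpha$ be a derivative of order at most $s$ in $u$ and the parameters. By the chain rule,
\[
\partial^\alpha\hat h=\partial^\alpha u+\int_0^{T}\partial^\alpha\partial_tW\,dt+\dots,
\]
where each omitted term is a derivative of $\partial_tW$ at time $T$ multiplied by at most $s$ derivatives of $T$. By \eqref{eq:decay}, the omitted terms are $O(e^{-T})$. By dominated convergence, the integral extends continuously to $\{y=0\}$, where $T=\infty$. Thus $\hat h$ and its derivatives up to order $s$ extend continuously across this linear subspace, and so the extension is $C^s$. The same formula shows that $\hat h$ is within $O(\eta)$ of the identity in the $C^1$ norm.

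For $0\leq t'\leq T$, we also have
\[
\phi^{t'-T}(\Phi^T(u))-\Phi^{t'}(u)=\int_{t'}^TD\phi^{t'-t}(\Phi^t(u))\,\E\,dt=O(\eta).
\]
So the trajectory from $\hat h(u)$ to $\Phi^T(u)$ stays in the ball of radius $12$, and it is a true flow line of $X_\xi$. For $u\in L\cap U$, obtain $h_\xi^{\mathrm{loc}}(u)$ by moving $\hat h(u)$ a short distance along its flow line to $L$. The required identity holds where $y\neq0$, and hence everywhere by continuity.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:model}}
Let $A_t\subseteq L$ be the union, over the saddles in $K$, of the sets $L\cap U\cap\{|y|\leq t\}$ in the coordinates for $c_0$. We leave aside the spheres around minima. Since $h_{\xi_0}^{\mathrm{loc}}$ is $C^1$-close to the inclusion, a cutoff in $|y|$ extends its restriction to $A_{1/2}$ to an equivariant $C^s$ diffeomorphism $h_0$ of $L$. It maps each sphere $\{y=0\}$ injectively into the corresponding stable sphere, and hence onto it. Therefore $\pi_{\xi_0}\circ h_0$ embeds the compact set $L\setminus\operatorname{int}A_{1/4}$ in the smooth part of $K$.

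Approximate this embedding closely in the $C^1$ norm by an equivariant polynomial map $P\colon V\to V$. Let $\chi\colon L\to[0,1]$ be an invariant, definable $C^s$ function that equals $1$ near $A_{1/4}$ and vanishes outside $A_{1/2}$. On $A_{1/4}$, put $\varpi_c=\varpi_c^{\mathrm{loc}}$ and $h_\xi=h_\xi^{\mathrm{loc}}$. Elsewhere, put
\[
\varpi_c=\ret_K\big(\chi\,\varpi_c^{\mathrm{loc}}+(1-\chi)P\big),\qquad h_\xi=\pi_\xi^{-1}\circ\varpi_{c(\xi)}.
\]
The two definitions agree near the boundary of $A_{1/4}$. On $A_{1/2}$ we have $\varpi_{c_0}^{\mathrm{loc}}=\pi_{\xi_0}\circ h_0$. So if $P$ is close enough and $C$ and $\U$ are small enough, then $h_\xi$ is $C^1$-close to $h_0$ and is a diffeomorphism. It is $C^s$ in $\xi$ by Lemma~\ref{lem:wave} and the smooth dependence of finite-time flows on parameters. Finally, $h_\xi=\pi_\xi^{-1}\circ\varpi_{c(\xi)}$ on a dense set, so it is determined by $\pi_\xi$ and $c(\xi)$.\qed

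\section{The Cohen--Jones--Segal theorem in families}\label{sec:main}

We now combine Theorem~\ref{thm:transfer} and Proposition~\ref{prop:model}.

\begin{theorem}\label{thm:main}
Let $(f_b,g_b)_{b\in B}$ be a smooth family of Morse pairs, where $B$ is a compact manifold, possibly with boundary. There is a finite-dimensional space $\T$ of smooth invariant symmetric $2$-tensors such that, for almost every $\tau$ in a neighborhood of $0\in\T$, the pair $(f_b,g_b+\tau)$ is of finite type for every $b\in B$.
\end{theorem}

\subsection{The moduli spaces as solution sets}\label{sec:encode}
Put $k=\dim B+1$ and $r=2k+3$. Let $\sigma$, $\zeta_1,\dots,\zeta_m$ and $r'$ be as in Lemma~\ref{lem:equiv}, and put $s=r'+2$. Fix a member $\xi_0=(f_{b_0},g_{b_0})$ of the family and critical points $p,q$ with $F(p)>F(q)$. Apply Proposition~\ref{prop:model} to all the maps $\pi_i^\pm$, obtaining $\varpi_{i,c}^\pm$ and $h_i^\pm$. The equivariant diffeomorphisms
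\[
\psi_i=(h_i^+)^{-1}\circ\theta_i\circ h_{i-1}^-\colon L_{i-1}^-\to L_i^+
\]
are $C^s$ in $\xi$. Substitute $x_i=h_{i-1}^-(w_i)$ in Lemma~\ref{lem:levels}. This identifies $\Mb_\xi(p,q)$ with the set of solutions of
\begin{equation}\label{eq:match}
\varpi_{0,c}^-(w_1)=p,\qquad\varpi_{i,c}^+(w_i')=\varpi_{i,c}^-(w_{i+1})\quad(0<i<\ell),\qquad\varpi_{\ell,c}^+(w_\ell')=q,
\end{equation}
where $c=c(\xi)$ and $w_i'=\psi_i(w_i)$.

\begin{construction}
Let $Q$ be the cube with coordinates $(w_i,\bar w_i)_{1\leq i\leq\ell}$, where $w_i$ ranges over the unit cube of $V$ and $\bar w_i$ over that of the target of $\sigma$. The unknown functions are $\varphi_{i\nu}$, for $1\leq i\leq\ell$ and $1\leq\nu\leq m$, and $\varphi_{i\nu}$ depends only on $\bar w_i$. This specifies a pattern. Fix small closed tubular neighborhoods of the $L_i^+$ in $V$. Let $\Gamma_c$ be the set of $(w_i,\bar w_i,z_{i\nu})$ such that
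\begin{itemize}
\item $w_i\in L_{i-1}^-$ and $\bar w_i=\sigma(w_i)$,
\item the point $\sum_\nu z_{i\nu}\zeta_\nu(w_i)$ lies in the tubular neighborhood of $L_i^+$, and
\item \eqref{eq:match} holds, where $w_i'$ is the retraction of this point to $L_i^+$.
\end{itemize}
Mark $\Gamma_c$ by the conditions $\varpi_{i,c}^-(w_{i+1})=p'$, and by the conditions that all the $w_i$ lie in $V^{H_j}$. This is a definable family of marked closed sets.
\end{construction}

Let $\Pol$, $\Lambda$ and $\Xi$ be given by Theorem~\ref{thm:transfer}. A map $\psi_i$ has many representatives in $\F^r$, and we use a small parameter $\omega=(\omega_i)\in\Pol$ to vary the representative. Let $\pr_y$ denote the orthogonal projection onto $T_yL_i^+$. With the operators of Lemma~\ref{lem:equiv}, define
\begin{equation}\label{eq:rep}
\varphi_i=\omega_i+\ext\big(\psi_i-\pr_{\psi_i}(\ev\omega_i)\big),\qquad \Theta(\xi,\omega)=(c(\xi),\varphi)\in C\times\F^r.
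\end{equation}
The map $\Theta$ is continuous, and it is $C^1$ along smooth finite-dimensional families.

\begin{lemma}\label{lem:encode}
For small $\omega$, there is a homeomorphism of marked spaces $Z(\Theta(\xi,\omega))\cong\Mb_\xi(p,q)$.
\end{lemma}

\begin{proof}
On $L_{i-1}^-$ we have $\ev\varphi_i=\psi_i+(\id-\pr_{\psi_i})\ev\omega_i$. The second term is a small vector normal to $L_i^+$ at $\psi_i$, so the retraction of $\ev\varphi_i$ is $\psi_i$. Thus $Z(\Theta(\xi,\omega))$ is the set of solutions of \eqref{eq:match} with $w_i'=\psi_i(w_i)$. The markings correspond by Lemma~\ref{lem:levels} and the equivariance of the $h_i^\pm$.
\end{proof}

\begin{lemma}\label{lem:onto}
There is a finite-dimensional space $\T_0$ of smooth invariant symmetric $2$-tensors such that, for every $a\in Q^k$, the map
\[
\T_0\times\Pol\to\RR^l\times\JJ,\qquad(\tau,\omega)\mapsto(\id\times\Lambda_a)\,\Theta\big((f_{b_0},g_{b_0}+\tau),\omega\big),
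\]
defined near the origin, is a submersion at the origin.
\end{lemma}

\begin{proof}
The jets $c$ depend linearly and surjectively on the metric, so finitely many variations of the metric account for the factor $\RR^l$.

Next, consider variations of the metric that are supported strictly between $L_{i-1}^-$ and $L_i^+$. They do not change $c$ or any of the maps $\pi^\pm$, so they do not change any of the maps $h^\pm$. Since $df\neq0$ in this region, every invariant vector field supported there has the form $A(df)$ for an invariant symmetric tensor $A$. It is therefore the variation of $X_\xi$ caused by some variation of the metric. Transporting a vector field on $L_i^+$ along the flow and multiplying it by a bump function, we obtain $\dot\theta_i=Y\circ\theta_i$ for any prescribed smooth invariant vector field $Y$ on $L_i^+$. This is the infinitesimal form of the perturbation in \cite{Sm} and \cite[\S4.1]{CL}.

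The resulting variations $\dot\psi_i=(dh_i^+)^{-1}(Y\circ\theta_i\circ h_{i-1}^-)$ are dense among the equivariant $C^{r'}$ sections of $\psi_i^*TL_i^+$, and they can be chosen independently for different $i$. By \eqref{eq:rep}, at $\omega=0$ we have
\[
\dot\varphi_i=\dot\omega_i+\ext\big(\dot\psi_i-\pr_{\psi_i}(\ev\dot\omega_i)\big).
\]
Hence every $\dot\omega\in\Pol$ can be approximated in $\F^r$ by variations $\dot\varphi$ with $\dot c=0$. Now $\Lambda_a(\Pol)=\JJ$ for all $a$ in the compact set $Q^k$. So it suffices to include in $\T_0$ variations that give close enough approximations to a basis of $\Pol$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Since $Q^k$ is compact, the conclusion of Lemma~\ref{lem:onto} remains true with $b_0$ replaced by any $b$ in a compact neighborhood $B_0$ of $b_0$. We choose $B_0$ to work for all pairs $p,q$. Cover $B$ by finitely many such neighborhoods, and let $\T$ be the sum of the corresponding spaces $\T_0$.

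Fix one neighborhood $B_0$ and one pair $p,q$. For $(\tau,\omega)$ near $0\in\T\times\Pol$, consider the map
\[
(b,a,\tau,\omega)\mapsto(c,a,\Lambda_a\varphi)\in\RR^l\times Q^k\times\JJ,\qquad\text{where }(c,\varphi)=\Theta\big((f_b,g_b+\tau),\omega\big).
\]
It is a $C^1$ submersion; at boundary points of $B$ or $Q^k$, we extend it locally to a $C^1$ submersion on an open set. The set $\Xi$ is a finite union of $C^1$ manifolds of codimension at least $kd+k$. Its preimage is therefore contained in a countable union of $C^1$ manifolds of dimension at most
\[
\dim B+kd+\dim(\T\times\Pol)-(kd+k)=\dim(\T\times\Pol)-1.
\]
So the projection of this preimage to $\T\times\Pol$ has measure zero.

By Fubini's theorem, for almost every small $\tau$ there is a small $\omega$ such that $(\tau,\omega)$ lies outside the projection. By Theorem~\ref{thm:transfer}, the point $\Theta((f_b,g_b+\tau),\omega)$ is then of finite type for every $b\in B_0$. Now $\Theta(\,\cdot\,,\omega)$ is continuous on $\U$. By Lemma~\ref{lem:encode}, the spaces $\Mb_\xi(p,q)$ are therefore marked polyhedra of finitely many types for all $\xi$ near $(f_b,g_b+\tau)$. There are only finitely many choices of $B_0$, $p$ and $q$, so the theorem follows.\qed

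\subsection{Consequences for the flow category}
Calle--Liu \cite[\S3]{CL} consider the natural maps
\begin{equation}\label{eq:zigzag}
B\Cf_f\cong B\tw\Cf_f\longleftarrow B\tilde\Cf_f\longrightarrow M.
\end{equation}
Here $\tw\Cf_f$ is the twisted arrow category, and the objects of $\tilde\Cf_f$ are broken flow lines together with a point on them. They prove that if every $\Mb(p,q)$ is locally contractible, then both arrows are weak homotopy equivalences and $B\Cf_f\simeq M$.

\begin{corollary}\label{cor:CJS}
For every compact manifold $B$, the families consisting entirely of pairs of finite type are open and dense among the smooth families of Morse pairs over $B$. Such a family satisfies \textup{(i)} and \textup{(ii)} of Theorem~\ref{intro:CJS}. The same statement holds for families of metrics when the functions $f_b$ are prescribed.
\end{corollary}

\begin{proof}
Density is Theorem~\ref{thm:main}. Openness and the finiteness of the list of marked polyhedra follow from Definition~\ref{def:ft} and the compactness of $B$. The space $\M(p,q)$ of unbroken flow lines is the complement of a union of marked subsets, so its number of components is uniformly bounded. This proves (i).

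Polyhedra are locally contractible, so $B\Cf_f\simeq M$ for each member $(f,g)$ of the family. The maps in \eqref{eq:zigzag} are equivariant. Let $H\subseteq G$ be a closed subgroup. The gradient is tangent to $M^H$, and $(f,g)$ restricts to a Morse function and a metric on each component of $M^H$. A broken flow line preserved by $H$ is fixed pointwise, because $f$ is injective on it. Hence taking $H$-fixed points in \eqref{eq:zigzag} gives the same diagram for $M^H$. The moduli spaces of $M^H$ are translates of marked subsets, so they are polyhedra. Both arrows are therefore weak equivalences on $H$-fixed points, which proves (ii).
\end{proof}

\begin{corollary}
For every invariant Morse function $f$, the space of invariant metrics $g$ such that $(f,g)$ is of finite type is open, dense and weakly contractible.
\end{corollary}

\begin{proof}
A sphere in this open set can be made smooth, and it bounds a smooth disk in the convex set of all invariant metrics. By Theorem~\ref{thm:main}, an arbitrarily small translation moves the whole disk into the open set. For a small enough translation, the boundary sphere stays in the open set as it moves.
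\end{proof}

\begin{remark}
The homeomorphisms in Theorem~\ref{intro:CJS}(i) preserve the sets of broken flow lines, but we do not claim that they commute with composition. Thus the finiteness concerns the morphism spaces of the flow categories, and not the categories themselves. Our argument gives no effective bound, and it does not cover degenerate critical points or critical orbits of positive dimension.
\end{remark}

\appendix

\section{Background on definable sets}\label{app:omin}

The structure $\RR_{\mathrm{an},\exp}$ is generated by the semialgebraic sets, the real exponential function, and the restrictions to compact boxes of functions analytic near those boxes. It is o-minimal \cite{DMM}. We use the basic theory freely: definable choice, $C^r$ cell decomposition, Sard's theorem, and the properties of dimension \cite{vdD,DM}. In particular, $\dim(\overline A\setminus A)<\dim A$ for non-empty definable $A$. We also use the following facts.

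\begin{enumerate}
\renewcommand{\theenumi}{(A\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\item\label{A:hardt} The members of a definable family of compact marked sets are marked polyhedra, of finitely many homeomorphism types. This follows from the triangulation and trivialization theorems \cite[Chapters 8 and 9]{vdD}.

\item\label{A:whitney} Every finite collection of definable subsets of $\RR^n$ admits a compatible definable $C^3$ Whitney stratification \cite{Loi}. For a definable family, the stratifications can be chosen to form a definable family. Indeed, over a cell of the parameter set, stratify the total space. The fibers over regular values inherit Whitney stratifications, and the other parameters form a set of smaller dimension, to which induction applies.

\item\label{A:limit} Consider a definable family of sets $A_t$ of dimension at most $n$. If $t$ ranges over $(0,1)$, the \emph{limit as $t\to0$} is $\bigcap_{\delta>0}\overline{\bigcup_{t<\delta}A_t}$. It is definable, uniformly in any other parameters. It has dimension at most $n$, since it lies in the frontier of the total space. A compact set disjoint from the limit is disjoint from $A_t$ for all small $t$. For an arbitrary definable parameter set, if the $A_t$ are compact and uniformly bounded, then every Hausdorff limit of a sequence of them is definable and has dimension at most $n$ \cite{LS,vdD2}.

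\item\label{A:isotopy} Let $A$ be a closed subset of a manifold, with a $C^3$ Whitney stratification. If a $C^3$ function to an open interval is proper on $A$ and submersive on every stratum, then its fibers in $A$ are homeomorphic by maps that preserve the strata. This is Thom's first isotopy lemma \cite{Ma2}; it does not require definability.

\item\label{A:exp} The matrix exponential is definable on the set of matrices with real spectrum. Indeed, the spectral projections and the nilpotent part are semialgebraic, and the exponential is a polynomial in these and in the exponentials of the eigenvalues.
\end{enumerate}

\section{Equivariant maps of finite smoothness}\label{app:equiv}

The following lemma encodes an equivariant map by functions that satisfy no constraints. When $G$ is trivial, one can take $\sigma=\id$ and let the $\zeta_\nu$ be the constant basis vectors.

\begin{lemma}\label{lem:equiv}
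There are an invariant polynomial map $\sigma\colon V\to\RR^n$, taking the unit ball into $[-1,1]^n$, and equivariant polynomial maps $\zeta_1,\dots,\zeta_m\colon V\to V$ with the following property. For $\varphi\colon[-1,1]^n\to\RR^m$, put
\[
(\ev\varphi)(w)=\sum_\nu\varphi_\nu(\sigma(w))\,\zeta_\nu(w).
\]
For every $r$ there is an $r'$ such that, for every closed invariant submanifold $L$ of the open unit ball, there is a bounded linear map
\[
\ext\colon C^{r'}(L,V)^G\to C^r([-1,1]^n,\RR^m)
\]
with $\ev(\ext\psi)=\psi$ on $L$.
\end{lemma}

\begin{proof}
Choose bihomogeneous generators $\hat\sigma(w,w')$ of the invariant polynomials on $V\times V$. Let $\sigma$ consist of those of degree $0$ in $w'$, suitably scaled, and write those of degree $1$ in $w'$ as $\langle\zeta_\nu(w),w'\rangle$. By Mather's refinement \cite{Ma1} of Schwarz's theorem, every smooth invariant function on $V\times V$ has the form $\chi\circ\hat\sigma$, where the smooth function $\chi$ depends on it linearly and continuously.

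Apply this to $\langle\psi(w),w'\rangle$, where $\psi\colon V\to V$ is smooth and equivariant, and differentiate at $w'=0$. This gives $\psi=\ev\varphi$, where $\varphi$ depends linearly and continuously on $\psi$. By continuity, the $C^r$ norm of $\varphi$ on the cube is bounded by a multiple of the $C^{r'}$ norm of $\psi$ on a compact set, for some $r'$ that does not involve $L$.

Finally, extend smooth equivariant maps from $L$ to $V$ using $\ret_L$ and an invariant cutoff. This operation is bounded in the $C^{r'}$ norm. Smooth equivariant maps are dense in $C^{r'}(L,V)^G$, so the composite extends to the required operator.
\end{proof}

\end{document}
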